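\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\EL}{{\rm EL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Mat}{{\rm Mat}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{Arithmeticity of the Action of $\Aut(F_n)$ on Relation Modules:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite quotient of the free group $F_n$. A subgroup of finite
index in $\Aut(F_n)$ acts on the associated relation module. Grunewald and
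Lubotzky showed that, for $n\ge4$ and a redundant presentation, the image
contains an arithmetic subgroup of the semisimple part of the centraliser of
$G$. We give a short proof of their theorem. It needs neither group cohomology,
nor Gasch\"utz' theorem, nor Vaserstein's theorem on elementary matrices. The
case of the last result which matters here is derived by row reduction from
Kazhdan's theorem on lattices of higher rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi:F_n\to G$ be a homomorphism from the free group of rank $n$ onto a
finite group, and let $R$ be its kernel. Conjugation makes $\bar R:=R/[R,R]$ a
left $\Z[G]$-module, the relation module of $\pi$. The group
$$
\Gamma(G,\pi):=\{\,\varphi\in\Aut(F_n)\mid \pi\circ\varphi=\pi\,\}
$$
has finite index in $\Aut(F_n)$ and acts on $\bar R$ by module automorphisms.
From this action Grunewald and Lubotzky \cite{GL} obtained many arithmetic
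groups as quotients of finite index subgroups of $\Aut(F_n)$. Their result was
later applied to mapping class groups in \cite{GLLM}.

To state it, consider the $\Q$-defined algebraic group
$\cG:=\Aut_G(\C\otimes\bar R)$ and its derived group $\cG^1$. There are
division algebras $D_i$ and natural numbers $m_i$ with
$$
\cG(\Q)=\prod_{i=1}^\ell\GL(m_i,D_i),\qquad
\cG^1(\Q)=\prod_{i=1}^\ell\SL(m_i,D_i),
$$
where $\SL$ means reduced norm $1$.\footnote{This is the group $\cG^1_{G,\pi}$
of \cite[Section 2.2 and Theorem 5.5]{GL}. The introduction of \cite{GL}
describes it as a common kernel of characters. All complex characters have to
be admitted there, as \cite[Proposition 6.4]{GL} shows for $G$ of order $5$.
Numbers in references to \cite{GL} follow the 2006 arXiv text.}
We write $\cG(\Z)$ and $\cG^1(\Z)$ for the stabilisers of $\bar R$ in these
groups, and
$$
\rho:\Gamma(G,\pi)\to\cG(\Z)
$$
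for the action on $\bar R$. Our aim is a short proof of the main result of
\cite{GL}, Theorem 1.4 there.

\begin{theorem}[Grunewald--Lubotzky]\label{main}
If $n\ge4$ and $\pi$ is redundant, then $\rho(\Gamma(G,\pi))\cap\cG^1$ has
finite index in $\cG^1(\Z)$.
\end{theorem}

Here {\it redundant} means that $\pi$ kills a member of some basis of $F_n$.

\smallskip
{\it Example:} If $G$ has prime order $p$, then every $\pi$ is redundant and
$\cG^1(\Z)$ is commensurable with $\SL(n,\Z)\times\SL(n-1,\Z[\zeta_p])$.
\smallskip

The proof in \cite{GL} has two halves. The first finds two opposite groups of
unipotent elements in the image of $\rho$. It rests on the fact that the Fox
derivatives generate $\Hom_G(\Q\otimes\bar R,\Q[G])$, which is established
there by a dimension count using Gasch\"utz' theorem and $H^1$ of $G$. An
alternative using $H^2$ is also sketched. We replace this by the remark that an
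integral linear form on the cycles of a graph extends to all chains. This
works over $\Z$ and yields the two unipotent groups in full, not only up to
finite index.

The second half is an appeal to the following case of the main theorem of
Vaserstein's paper \cite{Va}. For $\cO=\Z$ see also Tits \cite{Ti}.

\begin{theorem}[Vaserstein]\label{elem}
Let $\cO$ be an order in a finite dimensional division algebra $D$ over $\Q$,
and let $m\ge3$ and $q\ge1$ be integers. The elementary matrices with
off-diagonal entry in $q\cO$ generate a subgroup of finite index in
$\SL(m,\cO)$.
\end{theorem}

Much of the difficulty of Theorem \ref{main} lies in this statement, so we
prove it rather than quote it. Row reduction shows that each elementary matrix
over $D$ commutes with some congruence subgroup, modulo the subgroup in
question. We then need only Kazhdan's theorem that lattices of higher rank are
finitely generated and have finite abelianisation (Theorem \ref{kazhdan}). This
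is the one deep result we use.

Several ingredients are borrowed. The splitting of $\bar R$ and the Nielsen
automorphisms in Section \ref{red} are those of \cite{GL}. The action on the
chains of the Cayley graph is the geometric form of Fox calculus. It was applied
to these representations by Farb and Hensel \cite{FH} and by Malestein
\cite{Ma}. Section \ref{col} is the stable range argument of Bass \cite{Ba}.
Proposition \ref{central} is modelled on the centrality of the congruence
kernel, see \cite{BMS}, \cite{Ra}. The work closest to our proof of Theorem
\ref{elem} is that of Venkataramana \cite{Ve}, who also reaches finite index
through the commutator subgroup of a congruence subgroup. He treats general
isotropic groups of higher rank, by means of a completion of the group of
rational points, strong approximation and Margulis' normal subgroup theorem.
None of these is needed below, and neither is any finiteness or injective
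stability theorem for $K_1$.

The paper is arranged as follows. Section \ref{red} constructs the unipotent
elements, Section \ref{mat} proves Theorem \ref{elem}, and Section \ref{end}
combines the two. A reader who accepts Theorem \ref{elem}, as is done in
\cite{GL}, needs only Sections \ref{red} and \ref{end}. They take the place of
Sections 2 to 5 of that paper.

\section{Redundant presentations}\label{red}

In this section we split $\bar R$ into two summands and show that every module
homomorphism from one to the other comes from an automorphism of $F_n$. We fix
a basis $x_1,\ldots,x_n$ with $\pi(x_n)=1$ and put
$F_{n-1}:=\langle x_1,\ldots,x_{n-1}\rangle$. Thus $\pi(F_{n-1})=G$.

\subsection{The relation module and the Cayley graph}

Let $X$ be the graph with vertex set $G$ and an edge $ge_i$ from $g$ to
$g\pi(x_i)$ for each $g\in G$ and $1\le i\le n$. Its integral $1$-chains and
their boundary map are
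$$
C=\bigoplus_{i=1}^n\Z[G]e_i,\qquad \partial:C\to\Z[G],\quad
\partial e_i=\pi(x_i)-1 .
$$
For $w\in F_n$ let $[w]\in C$ be the chain of the path which starts at $1$ and
spells $w$. Then
\begin{equation}\label{rule}
[x_i]=e_i,\qquad [vw]=[v]+\pi(v)[w],
\end{equation}
and hence $[wrw^{-1}]=\pi(w)[r]$ for $r\in R$. The fundamental group of $X$ is
$R$, so $r\mapsto[r]$ identifies the module $\bar R$ with
$H_1(X,\Z)=\ker\partial$.

For $\varphi\in\Gamma(G,\pi)$ define a $\Z[G]$-linear map $\varphi_*:C\to C$ by
$\varphi_*e_i:=[\varphi(x_i)]$. We have $\varphi_*[w]=[\varphi(w)]$ for all $w$,
since both sides obey the product rule in (\ref{rule}) and they agree on the
basis. So $\varphi\mapsto\varphi_*$ is an action on $C$ which restricts to
$\rho$ on $\bar R$.

Put $C_0:=\bigoplus_{i<n}\Z[G]e_i$. Since $\partial e_n=0$,
\begin{equation}\label{split}
\bar R=M\oplus P,\qquad\text{where}\quad M:=C_0\cap\ker\partial,\quad
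P:=\Z[G]e_n .
\end{equation}
The above description of cycles, applied to $F_{n-1}\to G$, gives
$M=\{\,[r]\mid r\in R\cap F_{n-1}\,\}$.

\subsection{Nielsen automorphisms}

We view a homomorphism from one summand of a direct sum to the other as an
endomorphism of the sum, extending it by zero. When we define an automorphism,
all basis elements not mentioned are fixed.

\begin{proposition}\label{unip}
The image of $\rho$ contains $1+f$ for every $f\in\Hom_G(P,M)$ and for every
$f\in\Hom_G(M,P)$.
\end{proposition}

\begin{proof}
Let $f\in\Hom_G(P,M)$ and choose $r\in R\cap F_{n-1}$ with $[r]=f(e_n)$. The
automorphism $x_n\mapsto rx_n$ lies in $\Gamma(G,\pi)$. It acts on $C$ by
$e_n\mapsto e_n+[r]$, hence on $\bar R$ as $1+f$.

For $i<n$ and $w\in F_{n-1}$ consider the elements
$$
\alpha:x_i\mapsto x_nx_i,\qquad \beta:x_n\mapsto wx_nw^{-1}
$$
of $\Gamma(G,\pi)$. They act on $C$ by $e_i\mapsto e_i+e_n$ and by
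$e_n\mapsto\pi(w)e_n$. So $\beta\alpha\beta^{-1}$ acts by
$e_i\mapsto e_i+\pi(w)e_n$. As $i$ and $w$ vary, these maps generate the abelian
group $1+\Hom_G(C_0,P)$.

It remains to extend a given $f\in\Hom_G(M,P)$ to $C_0$. Let $\lambda(u)\in\Z$
be the coefficient of the edge $e_n$ in $f(u)$. By equivariance,
\begin{equation}\label{ext}
f(u)=\sum_{g\in G}\lambda(g^{-1}u)\,ge_n .
\end{equation}
The abelian group $C_0/M$ embeds in $\Z[G]$ and so is free. Therefore $\lambda$
extends to an additive map $C_0\to\Z$, and (\ref{ext}) then defines a
$G$-equivariant extension of $f$.
\end{proof}

\section{Elementary matrices}\label{mat}

This section contains the proof of Theorem \ref{elem}. We fix $D$, $\cO$,
$m\ge3$ and $q$ as in its statement.

For $i\ne j$ and $t\in D$, the elementary matrix $E_{ij}(t)$ is the identity
matrix with $t$ inserted in position $(i,j)$. With $[g,h]:=ghg^{-1}h^{-1}$ we
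have
\begin{equation}\label{stein}
[E_{ij}(s),E_{jl}(t)]=E_{il}(st)\qquad(i,j,l\ \text{distinct}).
\end{equation}
Put $\Lambda:=\SL(m,\cO)=\GL(m,\cO)\cap\SL(m,D)$, and for an integer $k\ge1$ put
$$
\Lambda(k):=\{\,h\in\Lambda\mid h\equiv1\bmod k\cO\,\},\qquad
E(k):=\langle\,E_{ij}(t)\mid i\ne j,\ t\in k\cO\,\rangle .
$$
The group $\Lambda(k)$ is normal of finite index in $\Lambda$ and contains
$E(k)$. We have to show that $E(q)$ has finite index.

\subsection{Reduction of a column}\label{col}

The next two lemmas go back to \cite{Ba}. We prove them in the form we need.

\begin{lemma}\label{unit}
Let $J$ be a left ideal of a finite ring $S$. If $a\in S$ and $Sa+J=S$, then
$a+J$ contains a unit.
\end{lemma}

\begin{proof}
Units are detected modulo the Jacobson radical, so we may take $S$ semisimple.
The two surjections $x\mapsto x+J$ and $x\mapsto xa+J$ from the left module $S$
to $S/J$ then split. Their kernels have the same composition factors and so are
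isomorphic. Hence there is a module automorphism $\theta$ of $S$ with
$\theta(x)+J=xa+J$ for all $x$. The element $\theta(1)$ is a unit in $a+J$.
\end{proof}

\begin{lemma}\label{column}
Let $k\ge2$. Every $h\in\Lambda(k^2)$ is a product $h=up$, where $u\in E(k)$ and
$p\in\Lambda(k)$ has first column $(1,0,\ldots,0)^t$.
\end{lemma}

\begin{proof}
Let $(a_1,\ldots,a_m)^t$ be the first column of $h$. We must bring it to
$(1,0,\ldots,0)^t$ by moves $a_i\mapsto a_i+ta_j$ with $i\ne j$ and $t\in k\cO$.

The first row of $h^{-1}$ gives a relation $\sum b_ja_j=1$ with $b_j\in k\cO$
for $j\ge2$. Put $c:=\sum_{j\ge3}b_ja_j$, so that
$\cO a_1+\cO a_2+\cO c=\cO$. Since $a_1\equiv1\bmod k\cO$, we have $a_1\ne0$.
Choose an integer $s\ge2$ with $sa_1^{-1}\in\cO$. Then $s\cO\subseteq\cO a_1$.
By Lemma \ref{unit} there are $y,z\in\cO$ such that $a_2+yc+za_1$ is a unit in
$\cO/s\cO$. Replacing $a_2$ by $a_2+yc$ is a sequence of moves, and afterwards
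$$
\cO a_1+\cO a_2=\cO .
$$
Now $k-a_3\in k\cO=k\cO a_1+k\cO a_2$, so two moves make $a_3=k$. Then
$1-a_1\in k^2\cO=k\cO a_3$, so one move makes $a_1=1$. All other entries lie in
$k\cO$, and we clear them using $a_1$.
\end{proof}

\subsection{Commutators with congruence subgroups}

Let $\EL(m,D)$ be the group generated by all $E_{ij}(t)$ with $t\in D$. We
recall from \cite{Di} that
\begin{equation}\label{dieu}
[\GL(m,D),\GL(m,D)]\le\EL(m,D).
\end{equation}
Indeed, by Gaussian elimination an invertible matrix is an element of $\EL(m,D)$
times a diagonal matrix whose diagonal entries are $1$ except at one position,
which we may prescribe. Diagonal matrices normalise $\EL(m,D)$. So this subgroup
is normal, and any two of its cosets have commuting representatives.

We shall also use the identity
\begin{equation}\label{prod}
[g_1g_2,h]=[g_1,\,g_2hg_2^{-1}]\,[g_2,h].
\end{equation}

\begin{proposition}\label{central}
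For every $g\in\EL(m,D)$ there is $k\ge1$ such that $[g,h]\in E(q)$ for all
$h\in\Lambda(k)$.
\end{proposition}

\begin{proof}
Suppose that $k_1$ works for $g_1$ and $k_2$ for $g_2$. Choose an integer
$c\ge1$ such that $cg_2$ and $cg_2^{-1}$ have entries in $\cO$. Then
$g_2\Lambda(c^2k_1)g_2^{-1}\le\Lambda(k_1)$, so by (\ref{prod}) the number
$c^2k_1k_2$ works for $g_1g_2$. We may therefore assume that $g$ is elementary
and, after permuting the coordinates, that $g=E_{12}(r)$ with $r\in D$. Choose a
multiple $d\ge2$ of $q$ with $dr\in q\cO$. We show that $k=d^4$ works.

For $j\ge3$ we have
$$
gE_{2j}(t)g^{-1}=E_{1j}(rt)E_{2j}(t),\qquad
gE_{j1}(t)g^{-1}=E_{j2}(-tr)E_{j1}(t),
$$
and $g$ commutes with $E_{ij}(t)$ if $i\ne2$ and $j\ne1$. So
$gE_{ij}(t)g^{-1}\in E(q)$ whenever $t\in d\cO$ and $(i,j)\ne(2,1)$. The
remaining position is covered by $E_{21}(d^2t)=[E_{23}(dt),E_{31}(d)]$ for
$t\in\cO$. Thus
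\begin{equation}\label{conj}
gE(d^2)g^{-1}\le E(q).
\end{equation}

Let $h\in\Lambda(d^4)$ and write $h=up$ by Lemma \ref{column}, with
$u\in E(d^2)$ and $p\in\Lambda(d^2)$. Both $p$ and $p^{-1}$ have first column
$(1,0,\ldots,0)^t$. If $(0,c_2,\ldots,c_m)$ is the second row of $p^{-1}$, then
$pg^{-1}p^{-1}=\prod_{j\ge2}E_{1j}(-rc_j)$. Hence
$$
[g,p]=E_{12}\bigl(r(1-c_2)\bigr)\prod_{j\ge3}E_{1j}(-rc_j).
$$
This lies in $E(q)$, because $1-c_2,c_3,\ldots,c_m\in d\cO$. Together with
(\ref{conj}) we obtain
$$
[g,h]=(gug^{-1})\,[g,p]\,u^{-1}\in E(q),
$$
as required.
\end{proof}

\subsection{A result of Kazhdan}

We quote the following classical theorem \cite{Ka}.

\begin{theorem}[Kazhdan]\label{kazhdan}
For $m\ge3$, every subgroup of finite index in $\SL(m,\cO)$ is finitely
generated and has finite abelianisation.
\end{theorem}

In detail, such a subgroup is a lattice in $\SL(m,\R\otimes_\Q D)$ by the theorem
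of Borel and Harish-Chandra \cite{BHC}. This Lie group is a product of groups
$\SL(l,\R)$, $\SL(l,\C)$, $\SL(l,\mathbb H)$ with $l\ge m$, each almost simple of
real rank $l-1\ge2$. So it has property (T), and so do its lattices
\cite[Sections 1.6 and 1.7]{BHV}. Both conclusions follow from property (T)
\cite[Section 1.3]{BHV}. No statement about generation of arithmetic groups by
elementary matrices enters this argument.

\begin{proof}[Proof of Theorem \ref{elem}]
By Theorem \ref{kazhdan} the group $\Delta:=[\Lambda,\Lambda]$ has finite index
in $\Lambda$ and is finitely generated. By (\ref{dieu}) it lies in $\EL(m,D)$.
Apply Proposition \ref{central} to finitely many generators of $\Delta$ and to
their inverses, and let $k$ be a common multiple of the resulting numbers. Since
$\Delta$ normalises $\Lambda(k)$, formula (\ref{prod}) and induction on word
length give
$$
[g,h]\in E(q)\qquad\text{for all } g\in\Delta,\ h\in\Lambda(k).
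$$
So $E(q)$ contains the commutator subgroup of $\Delta\cap\Lambda(k)$. That
subgroup has finite index in $\Lambda$, again by Theorem \ref{kazhdan}.
\end{proof}

\section{Completion of the proof}\label{end}

It remains to write Proposition \ref{unip} in terms of matrices.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_1,\ldots,N_\ell$ represent the simple $\Q[G]$-modules, and choose an order
$\cO_i$ in each division algebra $D_i:=\End_G(N_i)$. For the summands in
(\ref{split}) fix decompositions
$$
\Q\otimes M=\bigoplus_{i}N_i^{k_i},\qquad \Q\otimes P=\bigoplus_{i}N_i^{h_i}.
$$
Since $\Q\otimes P\cong\Q[G]$, we have $h_i\ge1$. Since $\Q\otimes M$ is the
kernel of a module homomorphism $\Q[G]^{n-1}\to\Q[G]$, we have
$k_i\ge(n-2)h_i\ge2$. Thus $m_i:=k_i+h_i\ge3$. By Schur's lemma our
decompositions give
$$
\End_G(\Q\otimes\bar R)=\prod_i\Mat(m_i,D_i),\qquad
\cG^1(\Q)=\prod_i\SL(m_i,D_i).
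$$
In the $i$-th factor, $k_i$ of the matrix indices belong to $M$ and $h_i$ belong
to $P$.

Choose an integer $q\ge1$ such that $\prod_i\Mat(m_i,q\cO_i)$ maps $\bar R$ into
itself. Fix $i$, and regard matrices in $\SL(m_i,D_i)$ as elements of
$\cG^1(\Q)$ whose other components are $1$. Let $t\in\cO_i$ and let $a\ne b$ be
indices. If they belong to different summands, then $E_{ab}(qt)=1+f$ with $f$ in
$\Hom_G(P,M)$ or $\Hom_G(M,P)$. So $E_{ab}(qt)$ is in the image of $\rho$, by
Proposition \ref{unip}. If they belong to the same summand, take an index $c$
belonging to the other. By (\ref{stein}) the image then contains
$$
[E_{ac}(qt),E_{cb}(q)]=E_{ab}(q^2t).
$$
Hence the image contains, in each factor separately, all elementary matrices with
entry in $q^2\cO_i$. By Theorem \ref{elem} it contains a subgroup of finite index
in $\prod_i\SL(m_i,\cO_i)$. This product and $\cG^1(\Z)$ are arithmetic subgroups
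of the same $\Q$-group, so they are commensurable \cite[Section 4.1]{PR}. The
theorem follows.
\end{proof}

\end{document}
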